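# The exact sample size for penalized interaction models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares with hierarchical penalties in a regression on $p$ main effects and their pairwise products, so that there are $p_1=p(p+1)/2$ coefficients, of which $s$ are nonzero. Zhao and Leng obtained the $\ell_1$ rate $s\sqrt{\log p_1/n}$ under a restricted eigenvalue condition, which they verified for $n\gtrsim(s\log p)^3$ under extra assumptions on quadratic forms. We assume only that the main effects and the errors are sub-Gaussian and that the population covariance is bounded below. For every $1\le s\le p_1$, the estimators attain the minimax rate $s\sqrt{\log(ep_1/s)/n}$ as soon as
$$n\gtrsim s\log(ep_1/s)+s\log(es)\log(1+p/s),$$
and this sample size is necessary. No estimator can improve it if the guarantee is to hold for all signals at once. For one fixed signal with bounded signal-to-noise ratio, a different estimator avoids the second term, while the penalized estimators do not.

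*Keywords:* convex order; hierarchical variable selection; interaction models; minimax rate; restricted eigenvalue condition; sample complexity.

## 1. Introduction

In a linear model with $p$ covariates, $s$ of them active, the Lasso has $\ell_1$ error of order $s\sqrt{\log p/n}$ under the restricted eigenvalue (RE) condition of Bickel, Ritov and Tsybakov [3]. Well-conditioned sub-Gaussian designs satisfy this condition once $n\gtrsim s\log(ep/s)$ (Rudelson and Zhou [20]).

Many applications also call for products of covariates. Let $X\in\mathbb R^p$, $p\ge2$, be centered, and put
$$Z=\big(X,\ (X_jX_k-EX_jX_k)_{j<k}\big)\in\mathbb R^{p_1}.$$
The interaction model is $\mathbb Y=\mathbb Z\beta+\varepsilon$, where the $n$ rows of $\mathbb Z$ are independent copies of $Z$. It is usual to admit an interaction only together with its main effects. Convex penalties for this purpose were proposed by Zhao, Rocha and Yu [28], Radchenko and James [19], and Bien, Taylor and Tibshirani [4].

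Zhao and Leng [27, Theorem 2.1] proved the rate $s\sqrt{\log p_1/n}$ for these penalties, assuming the RE condition and $\log p_1=o(n^{1/3})$. They verified the RE condition for $n\gtrsim(s\log p)^3$ under two further assumptions, the main one being that all standardized quadratic forms in the interactions are uniformly subexponential. They left the optimality of the rate open.

Later work gives partial improvements. Under a small-ball or moment equivalence assumption on $Z$, order $s\log p$ observations give the RE condition (Lecué and Mendelson [16], Oliveira [18]). Such assumptions can fail for sub-Gaussian $X$, even when $\operatorname{cov}(Z)=I$. The sub-Weibull bounds of Kuchibhotla and Chakrabortty [15] need $n$ to grow faster than linearly in $s$. For features bounded by $b$, order $b^2s\log^2(bs)\log p$ observations suffice (Haviv and Regev [12], Brugiapaglia et al. [8]; see also Burstein, Iosevich and Krause [9]), but truncating the interactions requires $b\asymp\log(np)$. She, Wang and Jiang [21] and Ye and Yang [25] give oracle inequalities and minimax rates under hierarchy, with conditions on the design matrix taken as hypotheses.

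Write
$$\Lambda=\log(ep_1/s),\qquad N(s,p)=s\Lambda+s\log(es)\log(1+p/s).$$
This paper makes three contributions.

First, $n\gtrsim N(s,p)$ observations give the rate $s\sqrt{\Lambda/n}$ for every $s\le p_1$. The RE condition, the assumptions on quadratic forms, the upper bound on the covariance and the growth condition on $p_1$ are all removed.

Second, both the rate and the sample size are optimal. The threshold $N(s,p)$ has order $s\log(es)\log p$ for $s\le p^{1-\epsilon}$, and falls to $s\Lambda$ once $s\gtrsim p$. This transition is particular to interactions. A general bounded orthonormal system of $p_1$ features can require $s\log s\log(p_1/s)$ observations (Błasiok et al. [5]), which exceeds $N(s,p)$ by a factor $\log p$ for $p\le s\le p^{2-\epsilon}$. So no general theorem on bounded systems can give our result.

Third, for a fixed signal of bounded size, the extra logarithm is a defect of the penalized estimators: another estimator succeeds with $n\asymp s\log p$.

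Section 2 states these results, and Section 3 treats the RE condition. Proofs are in Appendix A, auxiliary lemmas in Appendix B, and quoted results in Appendix C.

## 2. Sharp theory for penalized estimation in interaction models

Let $S$ be the support of $\beta$ and $\Sigma_z=\operatorname{cov}(Z)$. We consider any minimizer
$$\hat\beta\in\arg\min_\theta\Big\{\frac1{2n}\|\mathbb Y-\mathbb Z\theta\|_2^2+\lambda P_e(\theta)\Big\}.\tag{2.1}$$
Write $\theta_{j\cdot}$ for the interaction coefficients that involve variable $j$. The penalties of [28, 19] (with $q>1$) and of [4] are
$$P_e(\theta)=\sum_j\|(\theta_j,\theta_{j\cdot})\|_q+\sum_{j<k}|\theta_{jk}|,\qquad 
P_e(\theta)=\sum_j\max\{|\theta_j|,\|\theta_{j\cdot}\|_1\}+\sum_{j<k}|\theta_{jk}|.\tag{2.2}$$
Let $\|X\|_{\psi_2}=\sup_{\|u\|_2=1}\sup_{r\ge1}r^{-1/2}(E|u^TX|^r)^{1/r}$. We use three assumptions.

**(A1)** If $\beta_{jk}\ne0$, then $\beta_j\ne0$ and $\beta_k\ne0$.

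**(A2)** $\|X\|_{\psi_2}\le K$ and $\lambda_{\min}(\Sigma_z)\ge a>0$. The errors are i.i.d., independent of the design, and $\|\varepsilon_i\|_{\psi_2}\le\sigma$.

**(A3)** $P_e$ is subadditive, and there are $L_1,L_2>0$ such that $P_e(\theta)\ge P_e(\theta_S)+L_1\|\theta_{S^c}\|_1$ and $P_e(\theta_S)\le L_2\|\theta_S\|_1$ for all $\theta$.

Assumption (A3) comes from [27]. Both penalties in (2.2) satisfy $\|\theta\|_1\le P_e(\theta)\le3\|\theta\|_1$. Under (A1) they satisfy (A3) with $L_1=1$ and $L_2=3$, because the $j$th group of $\theta_S$ vanishes whenever $j\notin S$. Let $\Theta(s)$ be the set of vectors that satisfy (A1) and have at most $s$ nonzero entries.

**Theorem 2.1.** *Assume (A2). There are $c,C>0$, depending only on $K,a,L_1,L_2$, with the following property. Let $1\le s\le p_1$, $n\ge CN(s,p)$ and $\Lambda\le x\le n$. With probability at least*
$$1-3e^{-x}-\exp\{-cn/(s\wedge p)\},$$
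*simultaneously for all $\beta$ with $|S|\le s$, all penalties satisfying (A3) and all $\lambda\ge C\sigma\sqrt{x/n}$, the error $v=\hat\beta-\beta$ satisfies*
$$\|v\|_1\le C\lambda s,\qquad \|v\|_2+n^{-1/2}\|\mathbb Zv\|_2\le C\lambda\sqrt s .$$
*In particular this holds for $\beta\in\Theta(s)$ and the penalties (2.2), and then $P_e(v)\le3C\lambda s$.*

The choice $x=\log(ep_1)$ needs no knowledge of $s$ and gives the rate of [27]. The choice $x=\Lambda$, as in Bellec, Lecué and Tsybakov [2] for the Lasso, gives $\sigma s\sqrt{\Lambda/n}$. We now show that neither this rate nor the sample size can be improved.

**Theorem 2.2.** *There are absolute constants $c,K,p_0$ such that, for $p\ge p_0$, each statement below holds for some $X$ with $\|X\|_{\psi_2}\le K$ and $\Sigma_z=I$.*

*(i) Let $1\le s\le p_1$, $n\ge1$ and $\varepsilon_i\sim N(0,\sigma^2)$. Every estimator $\tilde\beta$ satisfies*
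$$\sup_{\beta\in\Theta(s)}P\Big(\|\tilde\beta-\beta\|_1\ge c\sigma\sqrt{s\,(e^{cs\Lambda/n}-1)}\Big)\ge\tfrac12 .$$

*In (ii) and (iii), let $p_0\le s\le p/2$ and $n\le cs\log(es)\log(1+p/s)$.*

*(ii) With probability at least $0.9$, there are $\beta,\beta'\in\Theta(s)$, arbitrarily far apart, with $\mathbb Z\beta=\mathbb Z\beta'$.*

*(iii) There is a nonrandom $\beta\in\Theta(s)$ with $\|\beta\|_1\ge c\sqrt s\|\beta\|_2>0$ for which the following holds with probability at least $0.9$. For every response vector, all $\lambda,t>0$ and either penalty in (2.2), every minimizer satisfies $\|\hat\beta-t\beta\|_1\ge\|t\beta\|_1/17$.*

Since $e^u-1\ge u$, part (i) shows that $\sigma s\sqrt{\Lambda/n}$ is the minimax $\ell_1$ rate over $\Theta(s)$. It also shows that this rate is unattainable when $n=o(s\Lambda)$. It adapts standard arguments; see [21, 25] and Verzelen [24].

Outside the range $p_0\le s\le p/2$ we have $N(s,p)\asymp s\Lambda$. Hence $n\gtrsim N(s,p)$ is necessary for every $s$. By (ii), it is necessary for any estimator that works for all $\beta$ simultaneously, as in Theorem 2.1. By (iii), it is necessary for the penalized estimators even at one fixed signal, however $\lambda$ is chosen.

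The remaining case is that of other estimators at a fixed signal. Only $s\le p$ is of interest.

**Theorem 2.3.** *Assume (A2) and $\lambda_{\max}(\Sigma_z)\le a'$. Let $s\le p$ and $R\ge1$. There are a constant $C=C(K,a,a')$ and an estimator $\tilde\beta$, depending on $s,\sigma,R,K,a,a'$, with the following property. If $n\ge Cs\log p\,\log(eR)$, then for each $\beta$ with $|S|\le s$ and $\|\beta\|_2\le R\sigma$,*
$$P\big(\|\tilde\beta-\beta\|_1\le C\sigma s\sqrt{\log p/n}\big)\ge1-C/p .$$

For example, take $s\asymp\sqrt p$, let $n$ be a small multiple of $s\log^2p$, and scale the signal of Theorem 2.2(iii) to $\|\beta\|_2=\sigma$. The relative $\ell_1$ error of $\tilde\beta$ tends to zero, while that of the penalized estimators stays above $1/17$. The estimator $\tilde\beta$ uses a combinatorial search, and we do not know whether the factor $\log(eR)$ can be removed.

## 3. The RE condition

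Quadratic forms of a sub-Gaussian vector with dependent coordinates need not satisfy the Hanson–Wright inequality. The next lemma shows that a single bounded random matrix accounts for the failure. Let $\kappa=\max(1,c_0K)$, with $c_0$ the absolute constant in (C1) of Appendix C. For a standard Gaussian $G\in\mathbb R^p$, put $\Gamma=(G/\kappa,(G_jG_k)_{j<k})$.

**Lemma 3.1.** *Let $X$ be centered with $\|X\|_{\psi_2}\le K$. One can realize $X$, $G$ and a random matrix $0\preceq H\preceq I$ on one probability space so that*
$$E(G\mid X,H)=X/\kappa,\qquad E(GG^T\mid X,H)=XX^T/\kappa^2+H .$$
*Consequently $Z/\kappa^2=U+B$, where $U=E(\Gamma\mid X,H)$, $\|B\|_\infty\le1$ and $\|B\|_2^2\le p$.*

The lemma rests on van Handel's comparison theorem [23] and the log-concave coupling of Hua, Song and Tudose [13]. Chen and Sanz-Alonso [10] use convex domination in a related way for moment tensors. Although $B$ has about $p^2/2$ coordinates, its squared length is at most $p$. This is why $p/s$, and not $p_1/s$, appears in the second term of $N(s,p)$.

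**Theorem 3.1.** *Let $X$ satisfy (A2), and let $k_0\ge0$ and $1\le s\le p_1$. There are $c,C>0$, depending only on $K,a,k_0$, such that if $n\ge CN(s,p)$, then with probability at least $1-\exp\{-cn/(s\wedge p)\}$,*
$$\|\mathbb Zv\|_2^2\ge cn\|v\|_2^2\qquad\text{whenever }\|v\|_1\le(1+k_0)\sqrt s\,\|v\|_2 .$$

This cone contains every $v$ with $\|v_{J^c}\|_1\le k_0\|v_J\|_1$ for some $|J|\le s$, so the RE condition of [27] follows.

The proof has two main parts. Lemma B.3 shows that the sample sees the rare large values of $\langle B,v\rangle$. Lemma B.2 shows that $\langle U,v\rangle$ cannot cancel them. Each part costs $s\log(es)\log(1+p/s)$ observations, and the examples in Theorem 2.2(ii) and (iii) exhibit these two kinds of failure.

## Appendix A: Proofs of the main results

Constants $c,C$ may change from line to line. Put
$$d=s\log(1+p/s),\qquad T=\sqrt{s\wedge p},\qquad \mathcal V=\{v:\|v\|_2\le1,\ \|v\|_1\le\sqrt s\}.$$
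Let $E_n$ denote the sample mean and $\phi_M(z)=z^2\mathbf 1\{|z|>M\}$. Let $\|z\|_{(s)}$ be the Euclidean norm of the $s$ entries of $z$ that are largest in absolute value. Separating these entries from the rest gives
$$\langle z,v\rangle\le\|z\|_{(s)}\big(\|v\|_2+\|v\|_1/\sqrt s\big).\tag{A.1}$$

### A.1. Proof of Theorem 2.1

*Step 1.* Write $\varepsilon=\varepsilon'+\varepsilon''$, where $\varepsilon_i'=\varepsilon_i\mathbf 1\{|\varepsilon_i|\le\sigma\sqrt{n/x}\}$. For a small absolute $c$,
$$Ee^{c(\varepsilon_i'')^2/\sigma^2}\le1+\frac xn\,E\Big[\frac{\varepsilon_i^2}{\sigma^2}e^{c\varepsilon_i^2/\sigma^2}\Big]\le1+\frac{Cx}n .$$
So $\|\varepsilon''\|_2^2\le C\sigma^2x$ outside an event of probability $e^{-x}$. Likewise $\|\varepsilon\|_2^2\le C\sigma^2n$ outside an event of probability $e^{-n}\le e^{-x}$.

Given such an $\varepsilon$, Lemma B.1 with $q=x$ and Markov's inequality give $\|\mathbb Z^T\varepsilon'\|_{(s)}\le C\sigma\sqrt{snx}$ outside an event of probability $e^{-x}$. By (A.1), with $\lambda_0=C\sigma\sqrt{x/n}$, all $v$ satisfy
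$$\frac{\langle\varepsilon,\mathbb Zv\rangle}n\le\lambda_0(\|v\|_1+\sqrt s\|v\|_2)+\lambda_0^2+\frac{\|\mathbb Zv\|_2^2}{4n}.$$

*Step 2.* By (A3),
$$P_e(\beta)-P_e(\hat\beta)\le L_2\|v_S\|_1-L_1\|v_{S^c}\|_1\le(L_1+L_2)\sqrt s\|v\|_2-L_1\|v\|_1 .$$
Compare the objective (2.1) at $\hat\beta$ and at $\beta$. For $\lambda\ge2\lambda_0/L_1$ this gives
$$\frac{\|\mathbb Zv\|_2^2}{4n}+\frac{L_1\lambda}2\|v\|_1\le C_0\lambda(\sqrt s\|v\|_2+\lambda),\tag{A.2}$$
where $C_0$ depends only on $L_1,L_2$.

If $\|v\|_2>\lambda\sqrt s$, then (A.2) gives $\|v\|_1\le(4C_0/L_1)\sqrt s\|v\|_2$, and Theorem 3.1 yields $c\|v\|_2^2\le8C_0\lambda\sqrt s\|v\|_2$. So $\|v\|_2\le C\lambda\sqrt s$ in either case. Substituting into (A.2) gives the other bounds. ∎

### A.2. Proof of Theorem 2.2

**Part (i).** Let $X$ be uniform on $\{\pm1\}^p$. By (C5), $\Theta(s)$ contains at least $e^{c_1s\Lambda}$ binary vectors at mutual Hamming distance at least $c_1s$, chosen as follows.

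- If $s\le\sqrt p$, choose $s$ of the $p$ main effects.
- If $s>\sqrt p$, fix $k=\lfloor s/2\rfloor\wedge p$ main effects and choose $r=\lfloor s/8\rfloor$ of their interactions. Here $\binom k2/r\ge4p_1/s$ if $k=p$, and $\binom k2/r\ge\sqrt p/2$ otherwise.

Multiply these vectors by $\rho$ and draw $\beta$ uniformly among them. Since $EY_i^2\le\sigma^2+s\rho^2$, the mutual information between $\beta$ and the data is at most $\frac n2\log(1+s\rho^2/\sigma^2)$. Choose $\rho$ to make this equal to $c_1s\Lambda/4$. For large $p_0$, Fano's inequality gives $\|\tilde\beta-\beta\|_1\ge c_1s\rho/2$ with probability at least $1/2$, which is the claim.

**The design for (ii) and (iii).** Let $\omega$ be uniform on $\mathbb F_2^r$, with characters $\chi_u$, $u\in\mathbb F_2^r$. Let $\tau$ and the $\xi_u$ be independent uniform signs. Let $X$ consist of the $2^r$ pairs $(\xi_u,\tau\xi_u\chi_u(\omega))$ and of further independent signs, which we call free.

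Conditioning on $(\omega,\tau)$ shows that $\|X\|_{\psi_2}\le C$. A product of one to four distinct coordinates has mean zero: either some sign is unmatched, or the product is $\tau\chi_u$, or it is $\chi_{u+u'}$ with $u\ne u'$. Hence $\Sigma_z=I$. The interaction within pair $u$ is $\tau\chi_u(\omega)$.

Let $2^k$ be the largest power of two not exceeding $s/3$.

**Part (ii).** We follow the second moment argument of [5], with affine subspaces. Take $r=\lfloor\log_2p\rfloor-1$. The hypothesis gives $n\le c'2^kk(r-k+1)$, with $c'$ as small as we wish. Let $F$ be the fraction of affine subspaces of codimension $k$ that contain none of $\omega_1,\dots,\omega_n$. Then $EF=(1-2^{-k})^n$.

Take two independent uniform such subspaces. Their annihilators meet in dimension $j$, where $(2k-r)_+\le j\le k$, with probability
$$2^{(k-j)^2}\binom kj_2\binom{r-k}{k-j}_2\Big/\binom rk_2\le16\cdot2^{-j(r-2k+j)}.$$
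Here we used that the Gaussian binomial $\binom mi_2$ lies between $2^{i(m-i)}$ and $4\cdot2^{i(m-i)}$. Given $j$, the two subspaces meet with probability $2^{-j}$, and then their intersection has measure $2^{j-2k}$. With $e_j=j(r-2k+j+1)\ge j$, it follows that
$$\frac{EF^2}{(EF)^2}\le1+16\sum_{j=1\vee(2k-r)}^k2^{-e_j}\big(\exp(4n2^{j-2k})-1\big).$$
For $i=k-j$ we have $e_j=(k-i)(r-k+1-i)\ge k(r-k+1)/(i+1)^2$. Hence $4n2^{j-2k}\le9c'e_j$, and the ratio is at most $1+Cc'$. So $P(F>0)\ge0.9$.

The indicator of a missed subspace is a combination of $2^k$ characters. This gives $\alpha\ne0$, supported on $2^k$ within-pair interactions, with $\mathbb Z\alpha=0$. Let $\beta$ equal one on the corresponding $2^{k+1}$ main effects and zero elsewhere, and let $\beta'=\beta+t\alpha$ with $t$ arbitrary.

**Part (iii).** Take $r=k$. Multiply one free sign by $\sqrt k$ if $\omega=0$, and by $\{(2^k-k)/(2^k-1)\}^{1/2}\le1$ otherwise. Call the result $X_0$.

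We have $EX_0^2=1$ and $Ee^{X_0^2/2}\le3$, so still $\|X\|_{\psi_2}\le C$. Products of one or two other distinct coordinates have mean zero given $\omega$, so still $\Sigma_z=I$. Set aside three disjoint groups of $D=\lfloor p/6\rfloor$ other free signs.

Let $\beta^\circ$ equal $2^{-k}$ on each within-pair interaction and zero elsewhere. Then $\|\beta^\circ\|_1=1$, and $y=\mathbb Z\beta^\circ$ has entries $\tau_i\mathbf 1\{i\in I\}$, where $I=\{i:\omega_i=0\}$. We show that, with probability at least $0.9$,
$$\mathbb Z\beta^\circ=\mathbb Z\beta'\quad\text{for some }\beta'\text{ with }\|\beta'\|_1\le1/8.\tag{A.3}$$
Put $h=10^{-5}$. Below, $o(1)$ refers to $p_0\to\infty$. Note that $n\le p\log(ep)$.

*Step 1.* With probability at least $0.99$, $|I|\le100n2^{-k}$. The vector $z=(y_i/X_{i0})_i$ then satisfies $\|z\|_\infty\le k^{-1/2}\le h$ and, for small $c$,
$$\|z\|_2^2/h^2=|I|/(kh^2)\le\tfrac12\log(p/s).$$
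Apply Lemma B.4 to $z$ and the columns $\zeta_l$ of the first group. This fits $y$ by the interactions of $X_0$ with that group. The residual $\varrho_i=y_i-X_{i0}\sum_lw_l\zeta_{li}$ has conditional second moment at most $Ch^2X_{i0}^2(ps)^{-1/2}$. These bounds sum to $o(1)$ over $I$, and to at most $Cch^2\log p$ over $I^c$. Also $|\varrho_i|\le\|w\|_1$ on $I^c$. By Markov's inequality, outside a further probability $0.02+o(1)$,
$$\|w\|_1\le100h,\qquad\|\varrho\|_\infty\le100h,\qquad\|\varrho\|_2^2\le\tfrac12(100h)^2\log p .$$

*Step 2.* Let $\mathbb A$ be the $n\times D^2$ matrix of interactions between the second and third groups. Its columns are pairwise independent uniform sign vectors, independent of $\varrho$. Apply Lemma B.4 with $100h$ in place of $h$. Outside probability $0.01+o(1)$, this gives $w'$ with $\|w'\|_1\le0.1$ and $\|\varrho-\mathbb Aw'\|_2=o(1)$, because $n\sqrt p/D^2=o(1)$.

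*Step 3.* The matrix $O=\mathbb A\mathbb A^T-D^2I$ has zero diagonal. Each other entry is a product of two independent inner products of sign vectors. Separating closed walks with four, three and two distinct indices gives
$$E\operatorname{tr}O^4\le n^4D^2+2n^3D^4+9n^2D^4=o(D^8).$$
So $\mathbb A\mathbb A^T\succeq D^2I/2$ with probability $1-o(1)$. The remaining residual then equals $\mathbb Aw''$ with $\|w''\|_1\le D\|w''\|_2=o(1)$. This proves (A.3).

*Step 4.* Suppose $\|\theta-t\beta^\circ\|_1\le t/8$. Then $\theta-t\beta^\circ+t\beta'$ has the same fitted values as $\theta$, and its penalty is at most $3t/4<7t/8\le P_e(\theta)$. So $\theta$ is not a minimizer.

Obtain $\beta$ from $\beta^\circ$ by adding equal main effects, of total size $1/16$, on the paired variables. Then $\beta\in\Theta(s)$ and $\|\beta\|_1\ge c\sqrt s\|\beta\|_2$. Every minimizer satisfies $\|\hat\beta-t\beta\|_1\ge t/16=\|t\beta\|_1/17$. ∎

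### A.3. Proof of Theorem 2.3

We use stages with fresh samples, as in Agarwal, Negahban and Wainwright [1], and hard thresholding with enlarged sparsity, as in Jain, Tewari and Kar [14]. The main point is the following gradient estimate.

**Claim.** *Fix $\delta>0$, $\theta$ and $\rho\ge\|\beta-\theta\|_2$, and put $\nu=\max(1,\sigma/\rho)$. From $C_\delta\nu^2s\log p$ observations one can compute $\hat g$ such that $\|\hat g-\Sigma_z(\beta-\theta)\|_{(s)}\le3\delta\rho$ with probability at least $1-p^{-5}$.*

*Step 1.* Rescale so that $\rho=1$. Put $f=\langle Z,\beta-\theta\rangle$, so that the residual $f+\varepsilon$ is observed, and let $g=E(Zf)$. For a large constant $M$ and $0\le l\le L=\lceil\log_2s\rceil$, let $\mu_l=M2^l$. Let $[\cdot]_l$ denote clipping to $[-\nu\mu_l,\nu\mu_l]$, and put
$$f_l=[f+\varepsilon]_l-[\varepsilon]_l,\qquad g^l=E(Z[f+\varepsilon]_l)=E(Zf_l).$$
Then $|f_l|\le|f|\wedge2\nu\mu_l$ and $|f-f_l|\le|f|$. Moreover $P(f\ne f_l)\le C\mu_l^{-2}$ by Chebyshev's inequality.

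Call the coordinates that involve variable $j$ the $j$th row. For a unit vector $u$ supported on one row, $\langle Z,u\rangle$ is a centered product of two sub-Gaussian variables, so its $L_4$ norm is at most $C$. By Hölder's inequality,
$$\text{every row of }g-g^l\text{ has Euclidean norm at most }C_1\mu_l^{-1/2}.\tag{A.4}$$

*Step 2.* For a set $J$ of variables, let $\zeta=(\|X_J/\kappa\|_4-(3|J|)^{1/4})_+$. By (C1) and Gaussian concentration, $Ee^{\zeta^2/4}\le2$. Splitting at $\zeta^2=32\log(\nu\mu_l)$ gives
$$\sum_{j\in J}Ef_l^2X_j^4\le C_2\{|J|+\log^2(\nu\mu_l)\}.$$
So for $l\ge1$, the set $J_l=\{j:Ef_l^2X_j^4>2C_2\nu^2\}$ has at most $\log^2(e\mu_l)$ elements. For $l=0$ put $J_0=\emptyset$ and apply the same inequality to singletons. In both cases, every coordinate of $Z[f+\varepsilon]_l$ outside the rows $J_l$ has variance at most $C_M\nu^2$.

Let $\hat g^l$ be the coordinatewise median-of-means estimate of $g^l$, using $C\log p$ blocks. With probability at least $1-p^{-5}$, for all $l$,
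$$|g^l-\hat g^l|\le\delta/\sqrt s\quad\text{at every coordinate outside the rows }J_l.\tag{A.5}$$

*Step 3.* Let $\hat g$ be any vector for which there are vectors $\tilde g^l$ and sets $\tilde J_l$, with $\tilde J_0=\emptyset$ and $|\tilde J_l|\le\log^2(e\mu_l)$, such that (A.4) and (A.5) hold with $(\hat g,\tilde g^l,\tilde J_l)$ in place of $(g,g^l,J_l)$. On the event (A.5) such a vector exists, namely $g$.

Assign each coordinate to the largest $l$ for which it lies outside the rows $J_l\cup\tilde J_l$. At that coordinate,
$$|\hat g-g|\le2\delta/\sqrt s+|\hat g-\tilde g^l|+|g-g^l| .$$
The coordinates assigned to $l<L$ lie in at most $2\log^2(e\mu_{l+1})$ rows. At those assigned to $L$, each of the last two terms is at most $C_1(Ms)^{-1/2}$. Therefore
$$\|\hat g-g\|_{(s)}\le2\delta+C\sum_{l\ge0}\mu_l^{-1/2}\log(e\mu_{l+1})\le3\delta$$
for large $M$. This proves the claim.

*Step 4.* Let $\theta^+$ retain the $k=C_3s$ largest entries of $z=\theta+\hat g/a'$, or all entries if $k\ge p_1$. Let $J$ be the union of $S$ and the retained set. At most $s$ entries of $z_J$ are discarded, each of size at most $\|(z-\beta)_J\|_2/\sqrt{k-s}$. Hence
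$$\|\theta^+-\beta\|_2\le\Big(1+\frac1{\sqrt{C_3-1}}\Big)\Big(1-\frac a{a'}+\frac{3\delta\sqrt{C_3+1}}{a'}\Big)\rho\le\Big(1-\frac a{2a'}\Big)\rho,$$
on choosing $C_3$ large and then $\delta$ small.

Start from $\theta=0$ and $\rho=R\sigma$. Repeat the update on fresh observations, multiplying $\rho$ by $1-a/(2a')$ each time, until too few observations remain. The final $\rho$ satisfies
$$n\le Cs\log p\,\{\log(eR)+\sigma^2/\rho^2\},$$
so $\rho^2\le C\sigma^2s\log p/n$. The final error is $(k+s)$-sparse, which gives the $\ell_1$ bound.

If $n\le p^3$, the total failure probability is at most $p^{-2}$. If $n>p^3$, use Theorem 2.1 instead, with the $\ell_1$ penalty and $x=\log(ep_1)$; we may assume that $p$ is large. ∎

### A.4. Proof of Lemma 3.1

The construction follows [13]. By (C1), $EF(\bar X)\le EF(G)$ for $\bar X=X/\kappa$ and all convex $F$. Suppose first that $\bar X$ takes finitely many values $x_i$, with probabilities $\mu_i>0$. For scalars $b_i$ and vectors $h_i$, put
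$$F(g)=\log\sum_ie^{b_i+\langle h_i,g\rangle},\qquad \mathcal E(b,h)=EF(G)-\sum_i\mu_i(b_i+\langle h_i,x_i\rangle).$$
Since $F$ is convex, $\mathcal E\ge\sum_i\mu_i\{F(x_i)-b_i-\langle h_i,x_i\rangle\}\ge0$. A smooth function that is bounded below has points with arbitrarily small gradient. Choose such a point.

Given $G$, draw a label $J$ with probabilities $e^{b_i+\langle h_i,G\rangle-F(G)}$. The components of $\nabla\mathcal E$ are $P(J=i)-\mu_i$ and $E(G\mathbf 1\{J=i\})-\mu_ix_i$. So $X'=E(G\mid J)$ is arbitrarily close in law to $\bar X$. Given $J=i$, the density of $G$ is proportional to $\exp\{-\|g\|_2^2/2-F(g)+\langle h_i,g\rangle\}$. By (C2), $H'=\operatorname{cov}(G\mid J)\preceq I$. By the tower property,
$$E(G\mid X',H')=X',\qquad E(GG^T\mid X',H')=X'X'^T+H'.$$

A general $\bar X$ is a limit of its conditional expectations on finite $\sigma$-fields, and these inherit the convex domination. We thus obtain triples $(X',H',G)$ with $X'\to\bar X$ in law and with bounded fourth moments. Pass to a weakly convergent subsequence. The two identities, tested against bounded continuous functions of $(X',H')$, persist in the limit.

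Finally, $B$ vanishes on the main effects and $B_{jk}=-(H-EH)_{jk}$. Its bounds follow from $\|H-EH\|_{\rm op}\le1$. ∎

### A.5. Proof of Theorem 3.1

Replacing $s$ by $\lceil(1+k_0)^2s\rceil\wedge p_1$ increases $N(s,p)$ by at most a constant factor, so we take $k_0=0$. Put
$$f_v=\langle Z,v\rangle/\kappa^2=u_v+b_v,\qquad u_v=\langle U,v\rangle,\qquad b_v=\langle B,v\rangle .$$
For $v\in\mathcal V$ we have $|b_v|\le T$. Also $Eu_v^4\le81$, by Jensen's inequality and Gaussian hypercontractivity.

Let $a_0=1\wedge(a/\kappa^4)$ and $\mathcal V_0=\{v\in\mathcal V:Ef_v^2=a_0\}$. Every unit vector of $\mathcal V$ can be shrunk into $\mathcal V_0$. So it suffices to bound from below
$$W=\inf_{v\in\mathcal V_0}nE_n(f_v^2\wedge T_1^2),\qquad T_1=T\vee6M,$$
where $M\ge2$ is a constant chosen below.

*Step 1.* Let $\mathcal Y$ be the set in Lemma B.2 with $m=\lfloor n/M^2\rfloor$. Define the nonnegative variables
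$$\Delta_1=\sup_{v\in\mathcal V}(E-E_n)(f_v^2\wedge36M^2),\qquad \Delta_2=\sup_{v\in\mathcal V}\{E\phi_{3M}(b_v)-96E_n\phi_M(b_v)\},$$
$$\Delta_3=\frac1n\sup_{v\in\mathcal V,\ y\in\mathcal Y}\sum_i|y_i|\,|u_v(i)| .$$
Symmetrization, contraction, (A.1) and Lemma B.1 give $E\Delta_1\le CM\sqrt{s\Lambda/n}$. Lemma B.3 gives $E\Delta_2\le C(N/n+1/M)$, where $N=N(s,p)$. The set $\mathcal Y$ is invariant under sign changes, so (A.1), Jensen's inequality and Lemma B.2 give
$$E\Delta_3\le C\big(\sqrt{N/n}+M^{-1}\log M\big).$$
Put $\gamma=a_0/1536$. Choose $M$ large, and then $n/N$ large. By Markov's inequality, with probability at least $1/2$,
$$\Delta_1+4\Delta_2+36/M^2\le a_0/2,\qquad \Delta_3\le\gamma/2.\tag{A.6}$$

*Step 2.* Assume (A.6), and let $v\in\mathcal V_0$. Pointwise,
$$f_v^2\le f_v^2\wedge36M^2+4\phi_{3M}(u_v)+4\phi_{3M}(b_v),$$
and $E\phi_{3M}(u_v)\le9/M^2$. Hence
$$a_0/2\le E_n(f_v^2\wedge36M^2)+384E_n\phi_M(b_v).$$
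So either the first term on the right is at least $a_0/4$, or $E_n\phi_M(b_v)\ge\gamma$.

In the second case, take a minimal set of indices with $|b_v(i)|>M$ on which $\sum b_v(i)^2\ge\gamma n$. Let $y_i=|b_v(i)|$ on this set and $y_i=0$ elsewhere. Then $\gamma n\le\|y\|_2^2\le\gamma n+T^2\le n$, so $y\in\mathcal Y$. Therefore
$$\sum_iy_i(|f_v(i)|\wedge T)\ge\sum_iy_i(y_i-|u_v(i)|)\ge\|y\|_2^2-n\Delta_3\ge\|y\|_2^2/2 .$$
By Cauchy–Schwarz, $E_n(f_v^2\wedge T^2)\ge\gamma/4$. Thus $W\ge\gamma n/4$ under (A.6), and $EW\ge\gamma n/8$.

*Step 3.* Let $v$ attain the infimum in $W$. Replacing one observation by an independent copy increases $W$ by at most the value of $f_v^2\wedge T_1^2$ at the copy. This value has second moment at most $a_0T_1^2$. By (C4),
$$P(W\le\gamma n/16)\le\exp(-cn/T_1^2)\le\exp\{-c'n/(s\wedge p)\}.\qquad∎$$

## Appendix B: Some auxiliary results

### B.1. The largest coordinates of a sum

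**Lemma B.1.** *Let $\xi_i\in\mathbb R^D$ be independent and centered, with coordinates of $\psi_1$ norm at most one. For fixed $y$, $s\le D$ and $q\ge\log(eD/s)$, the $L_{2q}$ norm of $\|\sum_iy_i\xi_i\|_{(s)}$ is at most $C\sqrt s(\sqrt q\|y\|_2+q\|y\|_\infty)$.*

*Proof.* We have $\|z\|_{(s)}\le\sqrt s\,(s^{-1}\sum_j|z_j|^{2q})^{1/2q}$ and $(D/s)^{1/2q}\le\sqrt e$. Apply the moment form of Bernstein's inequality to each coordinate. ∎

### B.2. A uniform bound for Gaussian interactions

**Lemma B.2.** *Let $1\le m\le n/2$ and $\mathcal Y=\{y\in\mathbb R^n:\|y\|_2^2\le n,\ \|y\|_\infty\le T,\ |\operatorname{supp}y|\le m\}$. For independent copies $\Gamma_i$ of $\Gamma$,*
$$E\sup_{y\in\mathcal Y}\Big\|\sum_iy_i\Gamma_i\Big\|_{(s)}\le C\Big\{\sqrt{ns\Lambda}+s\Lambda+\sqrt{nd\log(eT)}+\sqrt{nm}\log\frac{en}m\Big\}.$$

*Proof. Step 1: decoupling.* Let $g_i,g_i'$ be independent standard Gaussian vectors. It suffices to prove the bound with the matrices $g_ig_i'^T$ in place of $\Gamma_i$. To see this, let $G'$ be an independent copy of $G$. Off the diagonal, $GG^T=E(GG^T-G'G'^T\mid G)$, and $GG^T-G'G'^T$ has the law of $gg'^T+g'g^T$. Jensen's inequality thus handles the interactions. For the main effects, condition the first column of $g_ig_i'^T$ on $g_i$ and the sign of $g'_{i1}$, and use the sign invariance of $\mathcal Y$.

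*Step 2: blocks.* Let $l$ range over $0,\dots,\lfloor\log_2m\rfloor$, and put $h_l=2^l\log(en/2^l)\ge\log(en)$. Sort the $|y_i|$ in decreasing order and split them into consecutive blocks of sizes $2^l$. Let $t_l\ge1$ be the least power of two that bounds block $l$. The sequence $t=(t_l)$ is nonincreasing, and
$$t_l\le2T,\qquad\sum_l2^lt_l^2\le12n,\qquad\sum_lt_l^2h_l\le Cn\log(eT).\tag{B.1}$$
For the last bound, use the first when $2^l<n/T^2$ and the second otherwise. A monotone sequence of $O(\log en)$ terms with $O(\log en)$ possible values can be chosen in at most $(en)^C$ ways.

By convexity, the supremum is at most the maximum of
$$\Big\|\sum_lt_l\sum_{i\in I_l}\pm g_ig_i'^T\Big\|_{(s)}$$
over such sequences $t$, disjoint sets $I_l$ of sizes $2^l$, and signs. Select a maximizer measurably, and from now on let $t$ denote its random sequence. Let $\mathbf G_l$ and $\mathbf G'_l$ be the $2^l\times p$ matrices with rows $\pm g_i^T$ and $g_i'^T$, $i\in I_l$, in increasing order of $i$. We must bound $E\|\sum_lt_l\mathbf G_l^T\mathbf G_l'\|_{(s)}$.

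*Step 3: transport.* The sets and signs in blocks $0,\dots,l$ can be chosen in at most $e^{Ch_l}$ ways, and each fixed choice gives standard Gaussian matrices. Let $\pi_t$ be the probability of selecting $t$. Given $t$, the selected blocks $0,\dots,l$ therefore have density at most $e^{Ch_l}/\pi_t$ with respect to the Gaussian law. Their relative entropy is at most $C\zeta h_l$, where
$$\zeta=1+\frac{\log(1/\pi_t)}{\log(en)},\qquad E\zeta\le C.$$
By the chain rule, the same bound holds for the mean relative entropy of block $l$ given the earlier blocks.

Apply (C3) to these conditional laws one after another, as in the tensorization argument of Marton and Talagrand [22]. This gives $\mathbf G_l=A_l+D_l$ and $\mathbf G_l'=A_l'+D_l'$, where the $A_l,A_l'$ are independent standard Gaussian matrices, jointly independent of $t$, and
$$E(\|D_l\|_F^2+\|D_l'\|_F^2\mid t)\le C\zeta h_l.\tag{B.2}$$

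*Step 4: expanding the product.* Lemma B.1, applied given $t$, yields
$$E\Big\|\sum_lt_lA_l^TA_l'\Big\|_{(s)}\le C(\sqrt{ns\Lambda}+T\sqrt s\Lambda)\le C(\sqrt{ns\Lambda}+s\Lambda).$$
Since $t_l\le(12n/2^l)^{1/2}$, (B.2) yields
$$E\Big\|\sum_lt_lD_l^TD_l'\Big\|_F\le C\sum_l(n/2^l)^{1/2}h_l\le C\sqrt{nm}\log(en/m).$$

It remains to treat the two cross terms, which are symmetric. Let
$$F(z)=\Big\{\sum_l(\|z_l\|_2-2\cdot2^{l/2})_+^2\Big\}^{1/2},\qquad z_l\in\mathbb R^{2^l}.$$
This is the distance to a product of balls, so it is convex and 1-Lipschitz. Its second moment at a standard Gaussian is at most $C$. The $(s\wedge p)$-sparse unit vectors $w\in\mathbb R^p$ lie in twice the convex hull of a net of at most $e^{Cd}$ unit vectors. By convexity, Gaussian concentration and a union bound,
$$Q=2\sup_wF\big((A_l'w/2)_l\big)\quad\text{satisfies}\quad EQ^2\le Cd .$$

Let $V$ be a $p\times p$ matrix with at most $s$ nonzero entries and $\|V\|_F=1$. Its rows $w_j$ are $(s\wedge p)$-sparse. So $\|A_l'w_j\|_2\le4\cdot2^{l/2}\|w_j\|_2+e_{lj}$, where $\sum_{l,j}e_{lj}^2\le Q^2$. Pair $A_l'w_j$ with the $j$th column of $D_l$ and use Cauchy–Schwarz:
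$$\Big\langle V,\sum_lt_lD_l^TA_l'\Big\rangle\le4\sum_lt_l2^{l/2}\|D_l\|_F+Q\Big(\sum_lt_l^2\|D_l\|_F^2\Big)^{1/2}.$$
The right side does not depend on $V$. By (B.1) and (B.2), its expectation is at most $C\sqrt{nm\log(en/m)}+C\sqrt{nd\log(eT)}$. ∎

### B.3. Large values of the bounded part

The next proof encodes a function by the mistakes of an online algorithm, an idea used by Zhang [26]. For bounded orthonormal systems, multiscale approximation appears in [12], and entropic descent and online compression in [9]. Our potential is a variant of that of Ghai, Hazan and Singer [11], tuned to use the bound on $\|B\|_2$.

**Lemma B.3.** *Let $\|B\|_\infty\le1$, $\|B\|_2^2\le p$, $b_v=\langle B,v\rangle$ and $M\ge2$. For $n$ independent copies of $B$,*
$$E\sup_{v\in\mathcal V}\{E\phi_{3M}(b_v)-96E_n\phi_M(b_v)\}\le C\Big(\frac{d\log(eT)}n+\frac1M\Big).$$

*Proof. Step 1.* Let $t$ range over the numbers $M2^j\le T$, $j\ge0$. For $|z|\le T$,
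$$\phi_{3M}(z)\le36\sum_tt^2\mathbf 1\{|z|>3t\},\qquad\sum_tt^2\mathbf 1\{|z|>t\}\le\tfrac43\phi_M(z).$$
Introduce a second independent sample $(B_i')$. By Jensen's inequality, it suffices to prove
$$E\sup_{v\in\mathcal V}\sum_tt^2\big(\#\{i:|\langle B_i',v\rangle|>3t\}-2\#\{i:|\langle B_i,v\rangle|>t\}\big)\le C\{d\log(eT)+n/M\}.\tag{B.3}$$
Condition on the $n$ pairs of points. Independent fair coins then decide which member of each pair is primed.

*Step 2.* Put $\gamma=\sqrt s/p$, and define
$$\Psi(w)=\sum_j\int_0^{|w_j|}\log(1+u/\gamma)\,du,\qquad\Phi(\theta)=\max_{\|w\|_1\le\sqrt s}\{\langle\theta,w\rangle-\Psi(w)\}.$$
Let $w(\theta)$ be the maximizer. If $z$ is one of the $2n$ points and $\|w\|_1\le\sqrt s$, then
$$h^T\nabla^2\Psi(w)h=\sum_j\frac{h_j^2}{|w_j|+\gamma}\ge\frac{\langle h,z\rangle^2}{\sqrt s+\gamma p}=\frac{\langle h,z\rangle^2}{2\sqrt s}.$$
It follows that $\Phi(\theta+\eta z)\le\Phi(\theta)+\eta\langle w(\theta),z\rangle+\sqrt s\,\eta^2$.

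For $v\in\mathcal V$, consider the gap $\Psi(v)+\Phi(\theta)-\langle\theta,v\rangle\ge0$. By Jensen's inequality, its value at $\theta=0$ is
$$\Psi(v)\le\|v\|_1\log\Big(1+\frac{\|v\|_2^2}{\gamma\|v\|_1}\Big)\le\sqrt s\log(1+p/s).$$

Start from $\theta=0$ and process the levels $t$ in decreasing order. While some point has $|\langle v-w(\theta),z\rangle|>t$, add $\pm tz/(2\sqrt s)$ to $\theta$, with the sign of that inner product. Each update lowers the gap by at least $t^2/(4\sqrt s)$. So the numbers $m_t$ of updates satisfy
$$\sum_tt^2m_t\le4d.\tag{B.4}$$
At the end of level $t$, let $\mathcal C_t$ be the set of points with $|\langle w(\theta),z\rangle|>2t$. It contains every point with $|\langle v,z\rangle|>3t$, and only points with $|\langle v,z\rangle|>t$.

*Step 3.* For a set $\mathcal C$ of points, let $D(\mathcal C)$ be its number of primed points minus twice its number of unprimed points. The bracket in (B.3) is at most $D(\mathcal C_t)$. For fixed $\mathcal C$ we have $Ee^{D(\mathcal C)/4}\le1$, because $e^{1/4}+e^{-1/2}<2$.

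The set $\mathcal C_t$ is determined by a code, which records how often each of the $4n$ signed points is used at each level $t'\ge t$. Give the codes the law $\pi$ under which these counts are independent and geometric with ratio $t'^{-3}$. By Jensen's inequality,
$$E\sup_{\text{codes}}\{D+4\log\pi\}\le4\log\sum_{\text{codes}}\pi\,Ee^{D/4}\le0 .$$
The code produced by $v$ has $-\log\pi\le\sum_{t'\ge t}(3m_{t'}\log T+8nt'^{-3})$. Multiply by $t^2$ and sum over $t$. By (B.4), the left side of (B.3) is at most
$$\tfrac{16}3\Big(12d\log T+8n\sum_tt^{-1}\Big)\le C\{d\log(eT)+n/M\}.\qquad∎$$

### B.4. Fitting a vector by random signs

**Lemma B.4.** *Let $\zeta_1,\dots,\zeta_D$ be pairwise independent and uniform on $\{\pm1\}^n$, and let $z$ be fixed with $\|z\|_\infty\le h$. There are random weights $w_l$ with $E\|w\|_1=h$ such that, for every $i$,*
$$E\Big(\sum_lw_l\zeta_{li}-z_i\Big)^2\le\frac{h^2}De^{\|z\|_2^2/h^2}.$$

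*Proof.* Take $w_l=(h/D)\prod_i(1+z_i\zeta_{li}/h)\ge0$. Then $Ew_l=h/D$, $Ew_l\zeta_{li}=z_i/D$ and $Ew_l^2\le(h/D)^2e^{\|z\|_2^2/h^2}$. The variances add by pairwise independence. ∎

## Appendix C: Some known results

Besides textbook inequalities, we use the following.

**(C1)** (van Handel [23, Theorem 1.1].) There is an absolute $c_0$ such that, if $X$ is centered and $\|X\|_{\psi_2}\le1/c_0$, then $EF(X)\le EF(G)$ for every convex $F$, where $G$ is standard Gaussian.

**(C2)** (Brascamp and Lieb [7].) If $F$ is convex, a density proportional to $e^{-\|g\|_2^2/2-F(g)}$ has covariance at most $I$.

**(C3)** (Talagrand [22].) A random vector $V$ can be coupled with a standard Gaussian $G$ so that $E\|V-G\|_2^2$ is at most twice the relative entropy of $V$ with respect to $G$.

**(C4)** (Boucheron, Lugosi and Massart [6].) Let $W$ be a function of independent variables, and let $W^{(i)}$ result from resampling the $i$th one. If $\sum_iE\{(W^{(i)}-W)_+^2\mid\text{original variables}\}\le\nu$ almost surely, then $P(W\le EW-u)\le e^{-u^2/(4\nu)}$ for $u>0$.

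**(C5)** (Massart [17, Lemma 4.10].) For $1\le r\le m/4$, there are at least $\exp\{cr\log(m/r)\}$ vectors in $\{0,1\}^m$ with $r$ ones and mutual Hamming distance at least $r/2$.
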